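\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\SM}{\mathsf{SM}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}

\title{Generalized Addressing via Packed Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{generalized addressing} problem, also called Sum-Index, Alice and Bob both know a table $f$ of $n$ bits indexed by a group. Alice also knows an element $a$, and Bob knows an element $b$. Each sends one message to a referee, who must output $f(a+b)$. Messages of length $\Omega(\sqrt n)$ are necessary. For the group $\F_2^m$, the best upper bound has been $O(n^{0.73})$ since the work of Ambainis and Lokam in 2000. We show that their exponent is not optimal, by giving a deterministic protocol with messages of length $O(n^{0.692})$. We also improve the exponent for every larger fixed number of players. Our protocol stores many low-degree polynomials as derivatives of a single polynomial, so that one message bit serves many of them at once.
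\end{abstract}

\section{Introduction}

In the \emph{simultaneous messages} model of communication, several players hold overlapping parts of an input. They cannot talk to each other. Each writes one message to a referee, who must then announce the value of a function of the whole input. We are interested in the number-on-the-forehead version, where each player sees every part of the input but one.

A basic example in this model is the \emph{generalized addressing function} \cite{BKL95,PRS97,BGKL03}. Its input consists of a table $f$, indexed by a group of order $n$, and an address that has been split into $p$ additive shares. Its output is the entry of the table at that address. With interaction the problem is easy: the player who sees all the shares announces the address, and any other player looks it up. Without interaction, those who can read the table know nothing about which entry is wanted. Even so, they can send far fewer than $n$ bits. How many they need is a long-standing open problem, already for $p=2$.

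\paragraph{Contributions.} Our results are for the group $\F_2^m$, so that $n=2^m$.
\begin{enumerate}
\item \textbf{A shorter three-party protocol.} For two shares we give a deterministic protocol of cost $O(n^{0.692})$. The previous exponent, due to Ambainis and Lokam \cite{AL00}, was $0.728\ldots$.
\item \textbf{An improvement for any number of players.} For each fixed $p\ge 2$, our exponent is strictly below the best one that the method of \cite{AL00} gives.
\item \textbf{A way to evaluate many polynomials together.} Earlier protocols pay separately for each member of a large family of polynomials. We pack the family into one polynomial and save an exponential factor in $m$.
\end{enumerate}
We do not determine the true exponent. For $p=2$ it is now known to lie between $1/2$ and $0.692$.

\subsection{Background and related work}

We use the following form of the problem.

\begin{definition}\label{def:sm}
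Let $p\ge2$ and $n=2^m$. The input is a function $f:\F_2^m\to\F_2$ and shares $a_1,\ldots,a_p\in\F_2^m$. For $1\le\ell\le p$, player $\ell$ sends a message that depends only on $f$ and $(a_h)_{h\ne\ell}$. The referee sees the messages and all the shares, and must output $f(a_1+\cdots+a_p)$. The \emph{cost} of a protocol is the greatest length of a message. We write $\SM_p(n)$ for the least cost of a deterministic protocol.
\end{definition}

In the formulation of \cite{BGKL03} the referee sees no input, and there is one more player, who sees the shares but not $f$. That player can forward the shares in $pm$ bits. Thus our upper bounds hold for the $(p+1)$-party function $\mathrm{GAF}_{\mathbb{Z}_2^m,\,p+1}$ of that paper.

\paragraph{Lower bounds.} Babai, Kimmel and Lokam \cite{BKL95} and Pudl\'ak, R\"odl and Sgall \cite{PRS97} proved that $\SM_p(n)=\Omega(n^{1/p}/p)$. Their bound holds for other groups as well. Interest in such bounds came from circuit complexity. More recently, the problem over cyclic groups has been tied to distance labeling in sparse graphs \cite{KUV19}.

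\paragraph{Upper bounds.} For cyclic groups and $p=2$, sublinear protocols were found in \cite{PRS97,Amb96}. For $\F_2^m$, the bound $\SM_2(n)=O(n^{0.92})$ was proved in \cite{BKL95} by writing $f$ as a polynomial and dividing its terms among the players. Ambainis and Lokam \cite{AL00} combined this with covering codes. They obtained $O(n^{0.73})$ for $p=2$, and the exponent $H(1/(2p))$ in general, where $H$ is the binary entropy function. With the best choice of covering radius, their method gives the exponent
\begin{equation}\label{eq:gamma}
\gamma_p=\min_{0\le\rho\le1/2}\bigl(1-H(\rho)+H(\rho/p)\bigr),
\qquad \gamma_2=0.7284\ldots.
\end{equation}
The remaining gap is noted as open in \cite{JK09}, and the exponent $\gamma_2$ is still the one used in \cite{BDF23}. We know of no published improvement. This leads to the question that we answer here, in the negative.

\begin{question}\label{q:main}
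Is $\SM_2(n)=n^{\gamma_2+o(1)}$? Is there any $p\ge2$ for which $\gamma_p$ is the correct exponent?
\end{question}

\paragraph{Private information retrieval.} A protocol for $p=2$ gives a two-server private information retrieval (PIR) scheme in which each query has exactly $\log_2 n$ bits; see \cite{BIK05} for PIR with short queries. Much shorter answers are possible when the queries are longer \cite{DG16,PSM26}. Those schemes do not directly apply here, because the shares in Definition~\ref{def:sm} are given to us. The recent two-server scheme of Henzinger and Ragavan \cite{HR26}, which is designed for low storage and server time, has logarithmic queries and answer exponent $H(1/4)\approx0.811$.

\subsection{Derivatives, and our construction}

We keep two ingredients from earlier protocols. From \cite{BKL95,BGKL03} we take the rule that assigns each term of a polynomial to a player whose missing share plays a small part in it. From \cite{AL00} we take the covering of $\F_2^m$ by Hamming balls, on each of which $f$ agrees with a low-degree polynomial.

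The new step is to store these polynomials as different partial derivatives of one polynomial $Q$. Derivatives were used as PIR answers by Woodruff and Yekhanin \cite{WY07}. The idea that the derivatives at a point can hold additional data comes from the multiplicity codes of Kopparty, Saraf and Yekhanin \cite{KSY14}. In our setting the benefit is that different derivatives of $Q$ have many higher derivatives in common, and a player needs to send each of these only once.

\paragraph{Outline.} Section~\ref{sec:overview} fixes notation, explains where the saving comes from, and states the main theorem. Section~\ref{sec:framework} constructs and analyzes a two-parameter family of protocols. Section~\ref{sec:inst} chooses the parameters.

\section{Technical Overview}\label{sec:overview}

\subsection{Notation and basic definitions}

Logarithms are to base $2$, and $[m]=\{1,\ldots,m\}$. The Hamming ball of radius $w$ about $c\in\F_2^m$ is $B(c,w)$. We use the standard estimate
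\begin{equation}\label{eq:binom}
\binom{m}{\lfloor\rho m\rfloor}\ge 2^{H(\rho)m}/m^{O(1)}
\qquad\text{for fixed }\rho\in(0,1).
\end{equation}

Let $V$ be a finite set indexing variables $(Z_v)_{v\in V}$. For $E\subseteq V$, let $\one_E\in\F_2^V$ be its indicator vector and let $Z^E=\prod_{v\in E}Z_v$. Likewise $b^E=\prod_{v\in E}b_v$ for $b\in\F_2^V$. Every function $\F_2^V\to\F_2$ is given by a unique multilinear polynomial $Q=\sum_E Q_EZ^E$.

\begin{definition}
For multilinear $Q$ and $A\subseteq V$, the \emph{derivative} of $Q$ with respect to $A$ is
\[ \partial_AQ=\sum_{E\supseteq A}Q_EZ^{E\setminus A}. \]
\end{definition}

Since $Q$ is affine in each variable, $\partial_{\{v\}}Q(b)=Q(b)+Q(b+\one_{\{v\}})$. Applying this once for each $v\in A$ gives
\begin{equation}\label{eq:diff}
\partial_AQ(b)=\sum_{A'\subseteq A}Q(b+\one_{A'}).
\end{equation}

\begin{definition}
Suppose each $v\in V$ has a nonnegative real weight, and let $\wt(E)$ be the total weight of $E\subseteq V$. A multilinear polynomial $Q$ has \emph{weighted degree at most $D$} if $\wt(E)\le D$ whenever $Q_E\ne0$.
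\end{definition}

\subsection{Packed polynomials}

For this informal discussion, take $p=2$ and ignore factors polynomial in $m$. Suppose that $g$ has degree $\rho m$. Every term in the expansion of $g(a_1+a_2)$ has degree at most $\rho m/2$ in one of the two shares. The player who is missing that share can send the corresponding coefficients, at a cost of $2^{H(\rho/2)m}$ bits. An arbitrary table $f$ is described by $2^{(1-H(\rho))m}$ such polynomials $g_c$, one for each ball $B(c,\rho m)$ in a covering. The players do not know which ball holds the address, so they send messages for all of them. This accounts for \eqref{eq:gamma}.

Now give each center $c$ its own label $\alpha_c\subseteq[m]$ of size $\theta m$. There are enough labels if $H(\rho)+H(\theta)\ge1$. We would like one polynomial $Q$ whose derivative with respect to $\alpha_c$ is $g_c$. The coefficient that a player sends for the center $c$ and a monomial $S$ would then depend only on the union $\alpha_c\cup S$. There are exponentially fewer unions than pairs $(\alpha_c,S)$.

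No polynomial in $m$ variables can do this at low degree, since it has too few coefficients to hold all the $g_c$. We therefore use two copies $X,U$ of the variables, and put in the address twice. The factor
\[ \prod_{t\in\alpha_c}(X_t+U_t) \]
acts as a selector. At points with $X=U$, a derivative of order $\theta m$ in the $X$ variables detects this factor only if it is taken with respect to $\alpha_c$.

We must now pay for the $U$ variables. However, the degree in $U$ is only $\theta m$, and it too can be split between the players. With suitable weights on the two kinds of variable, the exponent changes as follows:
\[ H(\rho/2)+H(\theta)\quad\longrightarrow\quad H\Bigl(\frac{\rho+\theta}{2}\Bigr)+H(\theta/2). \]
For small $\theta$ the first term grows by $O(\theta)$, while the second falls by about $\frac12\theta\log(1/\theta)$. The trade is favorable, and it gives our main result.

\begin{theorem}\label{thm:main}
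For $n=2^m$, we have $\SM_2(n)=O(n^{0.692})$.
\end{theorem}

\subsection{Discussion and open questions}

The main question that remains is whether $\SM_2(n)=n^{1/2+o(1)}$. Numerically, the best exponent in our two-parameter family is about $0.6915$, so a different choice of parameters will not approach $1/2$. For large $p$ our improvement is small, and the upper and lower exponents still differ by a factor of order $\log p$. Finally, our proof uses the vector space structure of $\F_2^m$, and we make no claim about cyclic groups.

\section{Framework}\label{sec:framework}

The rest of the paper follows from one general bound, which we prove in this section.

\begin{theorem}\label{thm:general}
Fix $p\ge2$ and $0<\theta\le\rho\le1/2$, and let
\[
e_p(\rho,\theta)=\max\{0,\,1-H(\rho)-H(\theta)\}
+H\Bigl(\theta+\frac{\rho-\theta}{p}\Bigr)+H\Bigl(\frac{\theta}{p}\Bigr).
\]
Then $\SM_p(n)\le n^{e_p(\rho,\theta)}(\log n)^{O(1)}$. For fixed shares, every message of the protocol is $\F_2$-linear in $f$.
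\end{theorem}

\subsection{Basic setup: covering and interpolation}

The next two lemmas are standard and underlie the protocol of \cite{AL00}. We include their short proofs.

\begin{lemma}\label{lem:cover}
For $0\le w\le m$, there is a set $\cC\subseteq\F_2^m$ with $|\cC|\le\lceil m2^m/\binom mw\rceil$ such that the balls $B(c,w)$, $c\in\cC$, cover $\F_2^m$.
\end{lemma}

\begin{proof}
Choose that many centers independently and uniformly. One center covers a given point with probability at least $\binom mw/2^m$, so the point is left uncovered with probability at most $e^{-m}$. The union bound applies since $2^me^{-m}<1$.
\end{proof}

\begin{lemma}\label{lem:interp}
For every $f:\F_2^m\to\F_2$ and $c\in\F_2^m$, there is a multilinear polynomial $g_c$ of degree at most $w$ that agrees with $f$ on $B(c,w)$. It depends linearly on $f$.
\end{lemma}

\begin{proof}
Translating the variables preserves multilinearity and degree, so assume $c=0$. The monomial $X^S$ equals $1$ at $\one_T$ exactly when $S\subseteq T$. Order the sets of size at most $w$ by size. The matrix of these evaluations is then triangular with unit diagonal, and so it is invertible.
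\end{proof}

\subsection{Packed polynomials}

We work with the $2m$ variables $X_1,\ldots,X_m,U_1,\ldots,U_m$. For $\alpha\subseteq[m]$, write $\partial^X_\alpha$ for the derivative with respect to $\{X_t:t\in\alpha\}$.

\begin{construction}\label{cons:pack}
Let $0\le\tau\le m$, and let $(g_c)_{c\in\cC'}$ be multilinear polynomials in $m$ variables of degree at most $w$, where $|\cC'|\le\binom m\tau$. Fix distinct labels $\alpha_c\subseteq[m]$ of size $\tau$. The \emph{packed polynomial} $Q$ is the multilinear polynomial such that
\begin{equation}\label{eq:pack}
Q(x,u)=\sum_{c\in\cC'}g_c(x+\one_{\alpha_c})\prod_{t\in\alpha_c}(x_t+u_t)
\qquad\text{for all }x,u\in\F_2^m.
\end{equation}
\end{construction}

First we check that each $g_c$ can be read off from $Q$.

\begin{lemma}\label{lem:unpack}
For all $c\in\cC'$ and $z\in\F_2^m$, we have $(\partial^X_{\alpha_c}Q)(z,z)=g_c(z)$.
\end{lemma}

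\begin{proof}
By \eqref{eq:diff} and \eqref{eq:pack},
\[
(\partial^X_{\alpha_c}Q)(z,z)=\sum_{\beta\subseteq\alpha_c}Q(z+\one_\beta,z)
=\sum_{\beta\subseteq\alpha_c}\ \sum_{c'\in\cC'}
g_{c'}(z+\one_\beta+\one_{\alpha_{c'}})\prod_{t\in\alpha_{c'}}(\one_\beta)_t.
\]
The product vanishes unless $\alpha_{c'}\subseteq\beta\subseteq\alpha_c$. The labels are distinct and have equal size, so this forces $c'=c$ and $\beta=\alpha_c$. The one remaining term is $g_c(z)$.
\end{proof}

Next we bound the weighted degree of $Q$.

\begin{lemma}\label{lem:degree}
Give each $X_t$ weight $\kappa_0$ and each $U_t$ weight $\kappa_1$, where $0\le\kappa_0\le\kappa_1$. Then $Q$ has weighted degree at most $\kappa_0w+\kappa_1\tau$.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:pack} has total degree at most $w+\tau$, and degree at most $\tau$ in the $U$ variables. Replacing $X_t^2$ by $X_t$ increases neither. Hence any monomial $X^SU^T$ of $Q$ has weight
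\[
\kappa_0(|S|+|T|)+(\kappa_1-\kappa_0)|T|
\le\kappa_0(w+\tau)+(\kappa_1-\kappa_0)\tau=\kappa_0w+\kappa_1\tau.\qedhere
\]
\end{proof}

\subsubsection{What do the players send?}

We now adapt the splitting rule of \cite{BKL95,BGKL03} to derivatives. In the following lemma the messages do not depend on the set $A$, so the referee may choose $A$ after they have been sent.

\begin{lemma}\label{lem:split}
Let $Q$ be a multilinear polynomial of weighted degree at most $D$, in variables indexed by $V$. Let $0\le\sigma\le D$, and put
\[ r=\frac{D-\sigma}{p},\qquad \cT=\{T\subseteq V:\wt(T)\le\sigma+r\}. \]
Let $b_1,\ldots,b_p\in\F_2^V$. There are strings $M_1,\ldots,M_p\in\F_2^{\cT}$, where $M_\ell$ depends only on $Q$ and $(b_h)_{h\ne\ell}$ and is linear in $Q$, such that for every $A\subseteq V$ with $\wt(A)=\sigma$,
\begin{equation}\label{eq:decode}
\partial_AQ(b_1+\cdots+b_p)=\sum_{\ell=1}^p\
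\sum_{\substack{S\subseteq V\setminus A\\ \wt(S)\le r}}b_\ell^{S}\,M_\ell(A\cup S).
\end{equation}
\end{lemma}

\begin{proof}
For $T\in\cT$, define
\begin{equation}\label{eq:message}
M_\ell(T)=\sum_{(E_h)_{h\ne\ell}}Q_{T\cup\bigcup_{h\ne\ell}E_h}\ \prod_{h\ne\ell}b_h^{E_h}.
\end{equation}
The sum is over tuples of pairwise disjoint subsets of $V\setminus T$ such that $\wt(E_h)>r$ for all $h<\ell$. This expression is linear in $Q$ and does not involve $b_\ell$.

Fix $A$ of weight $\sigma$. Expanding each monomial of $\partial_AQ$ at $b_1+\cdots+b_p$ gives
\[
\partial_AQ(b_1+\cdots+b_p)=\sum_{(E_1,\ldots,E_p)}Q_{A\cup E_1\cup\cdots\cup E_p}\prod_{h=1}^pb_h^{E_h},
\]
where $E_1,\ldots,E_p$ range over pairwise disjoint subsets of $V\setminus A$. If the coefficient of a term is nonzero, then $\sum_h\wt(E_h)\le D-\sigma=pr$. So there is a least index $\ell$ with $\wt(E_\ell)\le r$. Group the terms by this index $\ell$ and by the set $S=E_\ell$. Then $A\cup S\in\cT$, and by \eqref{eq:message} the group belonging to $(\ell,S)$ sums to $b_\ell^SM_\ell(A\cup S)$. This proves \eqref{eq:decode}.
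\end{proof}

\subsubsection{Message length}

It remains to choose the weights and to count the set $\cT$.

\begin{lemma}\label{lem:count}
Let $0<\varphi_1\le\varphi_0\le1/2$, and put $\kappa_i=\log\frac{1-\varphi_i}{\varphi_i}$ for $i=0,1$. Then $0\le\kappa_0\le\kappa_1$. If each $X_t$ has weight $\kappa_0$ and each $U_t$ has weight $\kappa_1$, then at most $2^{(H(\varphi_0)+H(\varphi_1))m}$ sets of variables have weight at most $W=(\kappa_0\varphi_0+\kappa_1\varphi_1)m$.
\end{lemma}

\begin{proof}
The function $\log\frac{1-\varphi}{\varphi}$ is decreasing and vanishes at $1/2$, which gives the first claim. The number of sets in question is at most
\[
\sum_{T}2^{W-\wt(T)}=\prod_{i=0}^1\Bigl(2^{\kappa_i\varphi_i}(1+2^{-\kappa_i})\Bigr)^m,
\]
where $T$ ranges over all sets of variables. Finally,
\[
2^{\kappa_i\varphi_i}(1+2^{-\kappa_i})
=\Bigl(\frac{1-\varphi_i}{\varphi_i}\Bigr)^{\varphi_i}\frac1{1-\varphi_i}=2^{H(\varphi_i)}.\qedhere
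\]
\end{proof}

We can now assemble the protocol.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Set
\[
w=\lfloor\rho m\rfloor,\qquad\tau=\lfloor\theta m\rfloor,\qquad
\varphi_0=\theta+\frac{\rho-\theta}p,\qquad\varphi_1=\frac\theta p.
\]
Then $0<\varphi_1\le\varphi_0\le1/2$. Weight the variables as in Lemma~\ref{lem:count}, and put $D=\kappa_0w+\kappa_1\tau$ and $\sigma=\kappa_0\tau$. Note that $0\le\sigma\le D$.

Fix a set $\cC$ of centers as in Lemma~\ref{lem:cover}. Divide it into $K=\lceil|\cC|/\binom m\tau\rceil$ batches of size at most $\binom m\tau$, and within each batch fix distinct labels $\alpha_c$ of size $\tau$. None of these choices depends on the input.

\emph{The players.} Every player knows $f$. Each computes the polynomials $g_c$ of Lemma~\ref{lem:interp}, and then the packed polynomial $Q$ of each batch. By Lemma~\ref{lem:degree}, $Q$ has weighted degree at most $D$. Put $b_h=(a_h,a_h)\in\F_2^{2m}$. For each batch, player $\ell$ sends the string $M_\ell$ of Lemma~\ref{lem:split}, which does not depend on $a_\ell$. This string is linear in $f$.

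\emph{The referee.} The referee computes $z=a_1+\cdots+a_p$ and finds a center $c\in\cC$ with $z\in B(c,w)$. Let $Q$ be the packed polynomial of the batch containing $c$. The set $A=\{X_t:t\in\alpha_c\}$ has weight $\sigma$, and $b_1+\cdots+b_p=(z,z)$. The referee knows every $b_\ell$, and so can evaluate \eqref{eq:decode}. By Lemmas~\ref{lem:unpack} and~\ref{lem:interp}, the result is
\[ (\partial^X_{\alpha_c}Q)(z,z)=g_c(z)=f(z). \]

\emph{The cost.} Each player sends $K|\cT|$ bits. The weight threshold defining $\cT$ is
\[
\sigma+\frac{D-\sigma}{p}
=\kappa_0\Bigl(\Bigl(1-\frac1p\Bigr)\tau+\frac wp\Bigr)+\kappa_1\frac\tau p
\le(\kappa_0\varphi_0+\kappa_1\varphi_1)m,
\]
so Lemma~\ref{lem:count} gives $|\cT|\le n^{H(\varphi_0)+H(\varphi_1)}$. By Lemma~\ref{lem:cover} and \eqref{eq:binom},
\[
K\le2+\frac{m2^m}{\binom mw\binom m\tau}\le m^{O(1)}\,n^{\max\{0,\,1-H(\rho)-H(\theta)\}}.
\]
Multiplying the two bounds completes the proof.
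\end{proof}

\section{Instantiations}\label{sec:inst}

We first take $\theta$ small, which answers Question~\ref{q:main} without any numerical work. We then choose explicit parameters.

\subsection{The case of small $\theta$}

As $\theta\to0$, the exponent $e_p(\rho,\theta)$ tends to $1-H(\rho)+H(\rho/p)$. Thus the bound \eqref{eq:gamma} is a limiting case of Theorem~\ref{thm:general}. Moving away from this limit always helps.

\begin{corollary}\label{cor:allp}
For every $p\ge2$ there is an $\varepsilon_p>0$ such that $\SM_p(n)=O(n^{\gamma_p-\varepsilon_p})$.
\end{corollary}

\begin{proof}
Let $F(\rho)=1-H(\rho)+H(\rho/p)$. We have $F(0)=1>H(1/(2p))=F(1/2)$, and $F'(1/2)=\frac1p\log(2p-1)>0$. So the minimum of $F$ on $[0,1/2]$ is attained at some $\rho$ with $0<\rho<1/2$. Fix this $\rho$. For all small $\theta>0$ we have $\theta\le\rho$ and $H(\theta)<1-H(\rho)$, and then
\[
e_p(\rho,\theta)-\gamma_p
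=\Bigl[H\Bigl(\frac\rho p+\Bigl(1-\frac1p\Bigr)\theta\Bigr)-H\Bigl(\frac\rho p\Bigr)\Bigr]
+H\Bigl(\frac\theta p\Bigr)-H(\theta).
\]
The bracket is $O(\theta)$, because $H$ is differentiable at $\rho/p$. Since $H(x)=x\log(1/x)+O(x)$, the whole expression equals
\[ -\Bigl(1-\frac1p\Bigr)\theta\log\frac1\theta+O(\theta), \]
with an implied constant depending only on $p$. This is negative when $\theta$ is small enough. Fix such a $\theta$, and apply Theorem~\ref{thm:general} with $\varepsilon_p=\frac12(\gamma_p-e_p(\rho,\theta))$.
\end{proof}

\subsection{Choosing the parameters: $p=2$, $\rho=0.253$, $\theta=0.028$}

For the main theorem we take $\theta$ just large enough that all the centers fit in one batch.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $H(0.253)>0.8159$ and $H(0.028)>0.1842$. These sum to more than $1$, so the first term of $e_2(0.253,0.028)$ vanishes. Therefore
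\[ e_2(0.253,0.028)=H(0.1405)+H(0.014)<0.5856+0.1063=0.6919. \]
Theorem~\ref{thm:general} gives $\SM_2(n)\le n^{0.6919}(\log n)^{O(1)}=O(n^{0.692})$.
\end{proof}

\begin{corollary}
For databases of $n=2^m$ bits, there is a perfectly private two-server PIR scheme in which each query has $\log n$ bits and each answer has $O(n^{0.692})$ bits.
\end{corollary}

\begin{proof}
To retrieve $f(z)$, the user picks $a_1$ uniformly and sets $a_2=z+a_1$. The first server receives $a_2$ and answers as player $1$. The second receives $a_1$ and answers as player $2$. Each query is uniformly distributed whatever $z$ is, and the user decodes as the referee does.
\end{proof}

\subsection{Other numbers of players}

Table~\ref{tab:exp} gives explicit parameters for small $p$. In every row $H(\rho)+H(\theta)>1$, so the exponent is the sum of the last two terms of $e_p(\rho,\theta)$.

\begin{table}[h]
\centering
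\begin{tabular}{|c|c|c|c|c|c|}
\hline
shares $p$ & lower bound $1/p$ & $\gamma_p$ (rounded) & $\rho$ & $\theta$ & $e_p(\rho,\theta)$\\
\hline\hline
$2$ & $1/2$ & $0.728$ & $0.253$ & $0.028$ & $<0.692$\\
$3$ & $1/3$ & $0.585$ & $0.296$ & $0.017$ & $<0.551$\\
$4$ & $1/4$ & $0.494$ & $0.322$ & $0.012$ & $<0.465$\\
\hline
\end{tabular}
\caption{Exponents for generalized addressing over $\F_2^m$ with $p+1$ parties.}
\label{tab:exp}
\end{table}

\section{Conclusion}

We have shown that the covering-code protocol for generalized addressing over $\F_2^m$ is not optimal for any number of players. For three parties, the exponent drops from $0.728\ldots$ to below $0.692$. The saving comes from treating the polynomials of the covering as derivatives of one packed polynomial, so that the messages needed for them overlap. Whether the lower bound $\sqrt n$ can be approached remains open.

\end{document}
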